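# The classification of linear pluri-Lagrangian systems with four-point Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris asked for a classification of discrete two-dimensional pluri-Lagrangian systems with general quadratic Lagrangians. We solve this problem in every lattice dimension, assuming only that each Lagrangian couples the ends of both diagonals of its square. Up to gauge, every such system is obtained by an explicit formula from a Pfaffian solution of Miwa's discrete BKP equation on the lattice of half the mesh. Generic Lagrangians on the coordinate planes extend to such a system, uniquely up to gauge. We also show that the Lagrangians always split into linear factors in a suitable gauge, and we give a Pfaffian formula for all discrete pluriharmonic functions.

## 1. Introduction

### The problem

Give $\mathbb Z^N$ its cubical cell structure, and let $\mathbf e_i$ be the unit vectors. A *cube* is a three-dimensional cell. A *domain* $X$ is a union of lattice boxes, each containing the origin. Examples are $\mathbb Z^N$, a box, the plane $\mathbb Z^2$, and the union $\Pi$ of all two-dimensional coordinate planes. All coefficients are complex.

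A *quadratic 2-form* $L$ on $X$ assigns to each oriented square $F$ a quadratic form
$$L_F(u)=\tfrac12\sum_{x,y\in F}L_F^{xy}u_xu_y,\qquad L_F^{xy}=L_F^{yx},$$
in the fields at its four vertices. The form changes sign with the orientation. By default, a square with directions $i<j$ is oriented as $(n,n+\mathbf e_i,n+\mathbf e_i+\mathbf e_j,n+\mathbf e_j)$. Quadratic 1-forms are defined in the same way on oriented edges, and $d$ is the coboundary operator.

On a cube $C$, put $S=(dL)_C$. The eight equations $\partial S/\partial u_x=0$ are the *corner equations*. Functions satisfying them on all cubes are *pluriharmonic*. Following [1, 4], we call $L$ *consistent*, or a *linear pluri-Lagrangian system*, if $\operatorname{rank}S\le2$ on every cube. This is a variational form of multidimensional consistency, an idea that goes back to Lobb and Nijhoff [3].

We call $L$ *four-point* if $L_F^{xy}\ne0$ whenever $x,y$ are opposite vertices of $F$. For consistent four-point forms the rank is exactly two (Lemma 1). The four-point condition is weaker than the assumption in the general theory of [1, §2] that each corner equation involves seven fields.

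Both properties are preserved by the *gauge transformations*
$$L(u)\longmapsto L(\rho u)+dg,$$
where $\rho$ is a nowhere zero function on vertices and $g$ is a quadratic 1-form.

### Previous results

Bobenko and Suris [1] classified the consistent forms
$$\tfrac12\alpha(u_{ij}-u)^2+\beta(u_{ij}-u)(u_i-u_j)+\tfrac12\gamma(u_i-u_j)^2.$$
They also gave a three-point example and an example related to conjugate nets, the latter verified by Adler using computer algebra. In [2] they classified two families of Lagrangians depending only on the two black vertices of a square. Lobb and Nijhoff [5] and King and Nijhoff [6] treated quadratic three-point Lagrangians with coefficients depending on lattice parameters.

Each of these results concerns a restricted ansatz. The last section of [1] raises three questions about the general case, in which each square carries ten coefficients. To my knowledge they have remained open.

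1. What are the general linear pluri-Lagrangian systems?
2. Do their coefficients obey a three-dimensional integrable system generalizing the star–triangle map?
3. What lies behind the factorization into linear factors observed in the examples?

We answer all three for four-point forms. This class contains the Lagrangians displayed above when $\alpha\gamma\ne0$, including discrete complex analysis, and it contains the conjugate net example. We assume no symmetry or translation invariance. Forms with a vanishing diagonal coupling, such as the three-point and two-point families, are not covered.

### The normal form

Identify each cell of $\mathbb Z^N$ with its centre, a point of the *fine lattice* $(\frac12\mathbb Z)^N$. Miwa's equation [7] on this lattice is
$$\tau\,\tau_{ijk}=\tau_i\tau_{jk}-\tau_j\tau_{ik}+\tau_k\tau_{ij},\qquad i<j<k, \tag{1}$$
where a subscript $i$ denotes the shift by $\frac12\mathbf e_i$. It is the bilinear form of the star–triangle map [8].

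Equation (1) is invariant under the three coordinate reflections of a fine cube. If $x$ is a vertex of a given cell, write $x^i$ and $x^{ij}$ for the edge and square of that cell that contain $x$ and have the indicated directions. The eight instances of (1) inside a cube $C$ are then
$$\tau(x)\tau(C)=\tau(x^i)\tau(x^{jk})-\tau(x^j)\tau(x^{ik})+\tau(x^k)\tau(x^{ij}),\qquad x\in C. \tag{2}$$

For a square $F$ with directions $i<j$, let $\varepsilon_x=1$ at $n$ and $n+\mathbf e_i+\mathbf e_j$, and let $\varepsilon_x=-1$ at the other two vertices. Put
$$\mu_x=\frac{\varepsilon_x}{\tau(x^i)\tau(x^j)},\qquad D_F(u)=\sum_{x\in F}\mu_xu_x.$$
We also write $\tau$ for the restriction of $\tau$ to vertices. Define
$$L^\tau_F(u)=\frac{\tau(F)}2\left(\sum_{x\in F}\frac{\mu_xu_x^2}{\tau(x)}-\frac{D_F(u)^2}{D_F(\tau)}\right). \tag{3}$$
This is the critical value in $z$ of
$$\tfrac12\sum_{x\in F}\tau(F)\tau(x)\mu_x\,\bigl(u_x/\tau(x)-z\bigr)^2.$$
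So it is the energy of four conductors joining the centre of $F$ to its corners, with the central potential eliminated.

A function $\tau$ on the cells of $X$ of dimension at most three is *admissible* if it is nowhere zero, satisfies (2), and has $D_F(\tau)\ne0$ on every square.

Next consider the index set
$$\{(i,s):1\le i\le N,\ s\in\tfrac12\mathbb Z\setminus\{0\}\}\cup\{*\},$$
ordered lexicographically with $*$ last. For a fine point $m$, let $W(m)$ consist of the $(i,s)$ with $0<s\le m_i$ or $m_i\le s<0$, together with $*$ if their number is odd. For a skew-symmetric matrix $A$ on this index set, put
$$\tau_A(m)=\operatorname{Pf}A[W(m)],$$
where $A[W]$ is the principal submatrix on $W$. The function $\tau_A$ always satisfies (1), by Lemma 5. Its admissibility therefore imposes only nonvanishing conditions on $A$.

### Results

**Theorem A (classification).** *For a quadratic 2-form $L$ on a domain $X$, the following are equivalent.*

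1. *$L$ is four-point and consistent.*
2. *$L$ is gauge equivalent to $L^\tau$ for an admissible $\tau$.*
3. *$L$ is gauge equivalent to $L^{\tau_A}$ for a skew-symmetric matrix $A$ such that $\tau_A$ is admissible on $X$.*

Theorem A has no further genericity hypothesis. In the next theorem, "generic" means outside a countable union of algebraic hypersurfaces, or outside a finite union if $X$ is finite.

**Theorem B (initial value problem for the coefficients).**

(a) *Two consistent four-point forms on $X$ that agree on $X\cap\Pi$ differ by a gauge transformation that is the identity on $X\cap\Pi$.*

(b) *A generic quadratic 2-form on $X\cap\Pi$ extends to a consistent four-point form on $X$.*

(c) *Every four-point form on $\mathbb Z^2$ extends to a consistent four-point form on $\mathbb Z^N$, for every $N\ge3$.*

For a single cube, (a) and (b) define a map from three generic Lagrangians to the three opposite ones, modulo gauge. Formula (11) gives it explicitly. For $N\ge4$, they say that this map is multidimensionally consistent. This is the generalization of the star–triangle map asked for in [1]. By Theorem A, it is induced by eight ordinary star–triangle moves, one for each fine cube.

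By (c), every symmetric nine-point difference operator on $\mathbb Z^2$ with nonzero couplings across diagonals belongs to a pluri-Lagrangian system.

**Theorem C (factorization).** *Every consistent four-point form is gauge equivalent to one in which each $L_F$ is a product of two linear forms.*

**Theorem D (all pluriharmonic functions).** *Let $N\ge3$ and let $\tau_A$ be admissible on $\mathbb Z^N$. The pluriharmonic functions of $L^{\tau_A}$ are exactly the functions*
$$u_n=\operatorname{Pf}A'[W(n)\cup\{\bullet,*\}],$$
*where $A'$ is an arbitrary skew-symmetric extension of $A$ by one index $\bullet$, placed just before $*$.*

Theorem A also constrains nonlinear systems. Suppose that the corner equations of a smooth 2-form define a six-dimensional manifold on each cube. The tangent spaces of this manifold lie in the kernel of the Hessian of $S$, so the second variation at any solution is a consistent quadratic 2-form. If the mixed derivatives across the diagonals are nonzero, it is gauge equivalent to (3).

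Several ingredients have precedents. Building face weights from stars is familiar in statistical mechanics [9]. Self-adjoint schemes were obtained from the discrete Moutard equation by passing to sublattices in [10]. For Pfaffian solutions of (1), see [11]. The main new point is that *every* consistent four-point form has this structure. Apart from standard facts, the only result we import is a Pfaffian identity stated in Section 4.

## 2. Solutions of a consistent system

In this section $L$ is consistent and four-point on a domain $X$. Call a vertex even or odd according to its coordinate sum. For a square $F$, let $r_F$ be the coefficient of $L_F$ on its even diagonal divided by the coefficient on its odd diagonal.

**Lemma 1.** *On every cube the following hold.*

(a) *The rank of $S$ is two, and the corner equations at any two adjacent vertices imply all eight. Arbitrary values on a face extend to a solution of the corner equations.*

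(b) *The product $r_Fr_{\bar F}$ is the same for the three pairs $F,\bar F$ of opposite faces.*

*Proof.* Write the matrix of $S$ as $S^{xy}=\langle w_x,w_y\rangle$, with $w_x\in\mathbb C^2$ and the standard symmetric bilinear form. Let $\bar x$ be the antipode of $x$. No face contains both, so $\langle w_x,w_{\bar x}\rangle=0$. A face diagonal $xy$ lies in only one face, so $\langle w_x,w_y\rangle\ne0$ for such a pair. In particular, every $w_x$ is nonzero.

If $x,y$ are adjacent, then $\bar xy$ is a face diagonal. Thus $w_{\bar x}$ is orthogonal to $w_x$ but not to $w_y$, and $w_x,w_y$ form a basis. The corner equations at $x,y$ are therefore equivalent to $\sum_zu_zw_z=0$, which implies all eight. This vector equation can be solved for the values at the ends of any edge. This proves (a).

Let $J(a,b)=(-b,a)$. For even $x$ we have $w_{\bar x}=\gamma_xJw_x$ with $\gamma_x\ne0$. Hence $S^{\bar x\bar y}=\gamma_x\gamma_yS^{xy}$ for even $x,y$. The odd diagonal of a face is antipodal to the even diagonal of the opposite face. It follows that $r_Fr_{\bar F}=\prod_{x\text{ even}}\gamma_x^{-1}$. ∎

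It is convenient to carry momenta along with the fields. A *solution* on a domain is a pair $(u,p)$, with a number $p(x,y)$ for each ordered pair of adjacent vertices, such that
$$\frac{\partial L_F}{\partial u_x}=p(x,y)-p(x,y')\quad\text{for every oriented square }F=(x,y,z,y'). \tag{4}$$
Summing (4) over the three faces at a corner of a cube gives the corner equation. Adding a constant to all $p(x,\cdot)$ at one vertex $x$ preserves (4).

Each cell has a unique *outer* vertex, the one farthest from the origin. A cell belongs to a domain exactly when its outer vertex does.

**Lemma 2.** *Let $Y\subset Y'\subset X$ be domains whose vertex sets differ by one vertex $n$. Every solution on $Y$ extends to $Y'$. If $n$ lies on a coordinate axis, the new values are arbitrary. Otherwise the extension is unique up to adding a constant to $p(n,\cdot)$.*

*Proof.* If $n$ is on an axis, there are no new squares and hence no new equations.

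Otherwise, let $F$ be a new square and $y_F$ its vertex opposite to $n$. Equation (4) for $F$ at $y_F$ involves only known momenta. By the four-point condition it determines a value of $u_n$.

Suppose that two new squares $F,F'$ share an edge at $n$. They lie in a cube with outer vertex $n$. The antipode $o$ of $n$ in this cube is adjacent to $y_F$ and $y_{F'}$. The three faces at $o$ lie in $Y$, so the corner equation at $o$ holds. Two of the three faces at $y_F$ lie in $Y$, so (4) for $F$ at $y_F$ is equivalent to the corner equation at $y_F$. By Lemma 1(a), it is equivalent to all eight corner equations. The same is true for $F'$, so $F$ and $F'$ give the same value of $u_n$.

Any two new squares are connected by a chain of such pairs. Hence $u_n$ is well defined, and the corner equations hold in all new cubes.

Let $yn$ be a new edge. Each new square containing it prescribes $p(y,n)$ through (4) at $y$. Two such squares lie in a cube whose third face at $y$ belongs to $Y$. The corner equation at $y$ says that the two prescriptions agree.

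Finally, (4) at $n$ prescribes all differences $p(n,y)-p(n,y')$. By the corner equations at $n$, these sum to zero around every triple of neighbours. So they determine $p(n,\cdot)$ up to a constant. ∎

Adding vertices in order of $|n|_1$, we see that every solution on a subdomain extends to $X$. The values of $(u,p)$ on the axes are arbitrary, and they determine $u$ linearly. When we need definite momenta off the axes, we set $p(n,y)=0$ for the inward neighbour $y$ in the lowest-numbered direction.

A *wall* is a hyperplane $H=\{n_i=s\}$, with $s\in\mathbb Z+\frac12$, that meets $X$. Take the zero solution on the cells lying strictly on the origin's side of $H$, and extend it to the cells meeting $H$. Write an edge crossing $H$ as $e=(y,\hat y)$, with $\hat y$ outer, and put
$$v_e=u_{\hat y},\qquad q_e=p(y,\hat y).$$
Let $E_H$ be the space of the families $(v_e,q_e)$ obtained in this way.

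**Lemma 3.** *The space $E_H$ has dimension two, and each pair $(v_e,q_e)$ is a coordinate system on it. So is $(v_e,v_{e'})$ whenever $e,e'$ are opposite edges of a square.*

*Consequently, for every vertex, edge or square of $X$, there is a solution on $X$ that is nonzero at its outer vertex and zero at its other vertices.*

*Proof.* By Lemma 2, the pair $(v_e,q_e)$ on the axis edge is arbitrary and determines all the other pairs linearly. For a square $F=(y,\hat y,\hat y',y')$ with $e'=(y',\hat y')$, equation (4) at $y$ and at $y'$ reads
$$q_e=L_F^{y\hat y}v_e+L_F^{y\hat y'}v_{e'},\qquad -q_{e'}=L_F^{y'\hat y'}v_{e'}+L_F^{y'\hat y}v_e. \tag{5}$$
Since $L_F^{y\hat y'}$ and $L_F^{y'\hat y}$ are nonzero, the pairs $(v_e,q_e)$, $(v_e,v_{e'})$ and $(v_{e'},q_{e'})$ are related by invertible linear maps. Every edge crossing $H$ is joined to the axis edge by a chain of such squares. This proves the first part.

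For the second part, extend a suitable element of $E_H$ to $X$. The value at the origin is one of the free axis data. ∎

We will use the following principle for generic choices. Countably many nonzero polynomials in countably many complex variables can be made nonzero simultaneously. Indeed, it suffices to choose values algebraically independent over the countable field generated by their coefficients.

## 3. The normal form on one cube

Let $C=\{0,1\}^3$. Suppose that $\tau$ is given and nonzero on the vertices, edges and faces of $C$, with $D_F(\tau)\ne0$ on each face. We do not yet assume (2). Put
$$\hat u(F)=\frac{\tau(F)D_F(u)}{D_F(\tau)}.$$
Differentiating (3) gives
$$\frac{\partial L_F^\tau}{\partial u_x}=\mu_x\left(\frac{\tau(F)}{\tau(x)}u_x-\hat u(F)\right). \tag{6}$$
In particular, $u=\tau$ lies in the kernel of every $L_F^\tau$. Define
$$M_x(u)=\tau(x^1)\hat u(x^{23})-\tau(x^2)\hat u(x^{13})+\tau(x^3)\hat u(x^{12}),\qquad t_x=\frac{M_x(\tau)}{\tau(x)}.$$
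Thus $t_x$ is the value of $\tau(C)$ required by (2) at $x$.

The face through $x$ normal to direction $k$ enters $S=(dL^\tau)_C$ with sign $(-1)^{k+x_k}$. So (6) gives
$$\frac{\partial S}{\partial u_x}=(-1)^{x_1+x_2+x_3}\,\frac{M_x(u)-t_xu_x}{\tau(x^1)\tau(x^2)\tau(x^3)}. \tag{7}$$

**Lemma 4.** *The form $L^\tau$ is four-point. If it is consistent on $C$, the eight numbers $t_x$ are equal. Conversely, if they are equal and nonzero, it is consistent on $C$.*

*Proof.* For $x\ne y$, the matrix entry of $L_F^\tau$ is $-\tau(F)\mu_x\mu_y/D_F(\tau)$, which is nonzero. So $L^\tau$ is four-point.

Let $F$ be a face with directions $i,j$ and normal direction $k$. Define $v^F\in\mathbb C^8$ by $v^F_x=\tau(x^k)$ for $x\in F$, and $v^F_x=0$ otherwise.

Consider $\sum_{x\in F}\mu_xM_x(u)$. The term
$$\mu_x\tau(x^i)\hat u(x^{jk})=\varepsilon_x\,\hat u(x^{jk})/\tau(x^j)$$
only changes sign when $x$ moves along the edge $x^j$. These terms therefore cancel in pairs, and so do the terms with $i$ and $j$ interchanged. What remains is
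$$\sum_{x\in F}\mu_xM_x(u)=\theta_FD_F(u),\qquad \theta_F=(-1)^{k+1}\frac{\tau(F)D_F(v^F)}{D_F(\tau)}.$$
Together with (7), this gives the following identity for all $u$:
$$\sum_xv_x^F\frac{\partial S}{\partial u_x}=\pm\sum_{x\in F}\mu_x(\theta_F-t_x)u_x. \tag{8}$$

Suppose that $L^\tau$ is consistent. By Lemma 1(a), a solution of the corner equations can take arbitrary values on $F$. So (8) forces $t_x=\theta_F$ for all $x\in F$. This holds on every face, and hence all $t_x$ are equal.

Conversely, suppose that all $t_x$ equal $t\ne0$. Substituting $u=\tau$ in (8) gives $\theta_F=t$. Hence $v^F\in\ker S$, and also $D_F(v^F)\ne0$. For $F'\ne F$ we have $D_{F'}(v^F)=0$: either the faces are disjoint, or the contributions of the two ends of their common edge cancel. The six vectors $v^F$ are therefore linearly independent, and $\operatorname{rank}S\le2$. ∎

## 4. Pfaffians

We use the following identity [12]. Let $P,Q$ be finite index sets of odd cardinality with symmetric difference $P\triangle Q=\{\alpha_1<\dots<\alpha_l\}$. Then for every skew-symmetric $A$,
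$$\sum_{s=1}^l(-1)^s\operatorname{Pf}A[P\triangle\{\alpha_s\}]\;\operatorname{Pf}A[Q\triangle\{\alpha_s\}]=0.$$

**Lemma 5.** *The function $\tau_A$ satisfies (1). Every nowhere zero function on the cells of $X\cap\Pi$ with value $1$ at the origin is the restriction of some $\tau_A$.*

*Proof.* The half-steps from $m$ in directions $i<j<k$ change $W(m)$ by symmetric difference with $\{\alpha,*\}$, $\{\beta,*\}$ and $\{\gamma,*\}$, where $\alpha<\beta<\gamma<*$. The identity with $P=W(m)\triangle\{\alpha\}$ and $Q=W(m)\triangle\{\beta,\gamma,*\}$ is (1).

To a fine point $m\ne0$ of $\Pi$, assign a *leading entry* $a(m)$ of $A$ as follows.

- If $m_i,m_j\ne0$, use the indices $(i,m_i)$ and $(j,m_j)$.
- If $m$ is on axis $i$ and $|m_i|\ge1$, use the two outermost indices $(i,s)$ in $W(m)$.
- If $m=\pm\frac12\mathbf e_i$, use $(i,m_i)$ and $*$.

Deleting these two indices from $W(m)$ leaves $W(m')$, for a point $m'\ne m$ in the box spanned by $0$ and $m$. Thus
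$$\tau_A(m)=\pm\tau_A(m')\,a(m)+\text{terms not containing }a(m). \tag{9}$$
Moreover, $a(m)$ occurs in $\tau_A(m'')$ only if $m$ lies in the box spanned by $0$ and $m''$. Set all other entries to zero, and use (9) to solve for the leading entries in order of $|m|_1$. ∎

Formula (9) also holds for points outside $\Pi$, if any two nonzero coordinates are used to define the leading entry.

## 5. Proof of Theorem A

Clearly (3) implies (2) in the statement of the theorem, and (2) implies (1) by Lemma 4. Now let $L$ be consistent and four-point. We construct $\tau$ on edges, then on vertices and squares, and then on cubes.

**Step 1: making the two diagonal coefficients equal.** We rescale the fields in order of $|n|_1$ so that $r_F=1$ on every square. Fields on the axes are left unchanged.

Consider two squares with outer vertex $n$ that share an edge at $n$. They lie in a cube whose three faces not containing $n$ already have ratio $1$. By Lemma 1(b), the two squares have the same ratio. Hence all squares with outer vertex $n$ have the same ratio, and a single rescaling of $u_n$ makes it $1$.

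Write $\kappa_F\ne0$ for the common coefficient of $L_F$ on its two diagonals.

**Step 2: edges.** For each wall $H$, choose an element of $E_H$ with all $v_e\ne0$. A generic element has this property, by Lemma 3. Step 4 will impose further generic conditions on these choices. Each edge $e=(y,\hat y)$ crosses exactly one wall, so we may put
$$\tau(e)=v_e,\qquad g_{(y,\hat y)}=\frac{q_e}{v_e}\,u_yu_{\hat y},\qquad L'=L-dg.$$
By (5), the coefficient of $L'_F$ on an edge $e$ of $F$ is $-\kappa_F\tau(e')/\tau(e)$, where $e'$ is the opposite edge. The coefficients on the diagonals are still $\kappa_F$.

Let $\pi_F$ be the product of $\tau$ over the four edges of $F$. The last two statements combine into
$$(L'_F)^{xy}=\kappa_F\pi_F\,\mu_x\mu_y\qquad\text{for all }x\ne y\text{ in }F. \tag{10}$$

**Step 3: vertices and squares.** Apply Lemma 3 to $L'$. It shows that each $h_x$ and each $D_F(h)$ is a nonzero linear function of the axis data of a solution $(h,p)$. Choose a solution for which all these numbers are nonzero, and scale it so that $h_0=1$. Using the default orientation of $F$, put
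$$\tau(x)=h_x,\qquad \tau(F)=-\kappa_F\pi_FD_F(h).$$
By (10), the matrices of $L'_F$ and $L^\tau_F$ have the same entries for $x\ne y$. Now define
$$g'_{(x,y)}=\frac{p(x,y)}{2h_x}u_x^2-\frac{p(y,x)}{2h_y}u_y^2,\qquad L''=L'-dg'.$$
This changes only the coefficients of the terms $u_x^2$. By (4), $h$ lies in the kernel of each $L''_F$. By (6), it lies in the kernel of each $L^\tau_F$.

So the matrix of $L''_F-L^\tau_F$ is diagonal and annihilates a vector with no zero entry. Hence $L''=L^\tau$.

**Step 4: cubes.** The form $L^\tau$ is consistent, being gauge equivalent to $L$. By Lemma 4, the eight numbers $t_x$ on a cube $C$ have a common value. Call it $\tau(C)$. Then (2) holds, and it remains to arrange that $\tau(C)\ne0$.

Number the directions of $C$ as $1,2,3$. Fix a vertex $x$ and a solution $u$ of the corner equations on $C$ with $u_x=1$. These equations were not changed in Steps 2 and 3. By (7), $\tau(C)=M_x(u)$, where
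$$\hat u(F)=-\kappa_F\pi_FD_F(u)=-\kappa_F\sum_{y\in F}\varepsilon_yu_y\prod_{\substack{e\text{ edge of }F\\y\notin e}}\tau(e).$$
This expresses $\tau(C)$ as a trilinear form on $E_{H_1}\times E_{H_2}\times E_{H_3}$, where $H_1,H_2,H_3$ are the walls through $C$. The form does not depend on $h$.

This trilinear form is nonzero. By Lemma 3, we can evaluate it at a point where $\tau(x^1)=\tau(x^2)=0$, where $\tau=1$ on the other two edges of $F=x^{12}$, and where $\tau(x^3)=1$. Its value there is $-\kappa_F$.

A generic choice in Step 2 therefore makes all $\tau(C)$ nonzero, and $\tau$ is admissible.

**Step 5: the Pfaffian.** By Lemma 5, choose $A$ with $\tau_A=\tau$ on $X\cap\Pi$. We prove equality on all cells $m$ of $X$ of dimension at most three, by induction on $|m|_1$.

If $m\notin\Pi$, choose three nonzero coordinates of $m$, including all its noninteger coordinates. Consider the fine cube that extends from $m$ towards the origin in these three directions. It lies in a cube of $X$, so both $\tau$ and $\tau_A$ satisfy (1) on it. They agree at its other seven vertices by induction. The value at the vertex opposite to $m$ is nonzero, so they also agree at $m$. ∎

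## 6. Proof of Theorem B

**(a)** Carry out Steps 1–4 for both forms with the same axis data, chosen to be generic for both. On $X\cap\Pi$, each step uses only these data and the restriction of the form to $X\cap\Pi$. So the two gauge transformations agree there, and so do the two functions $\tau$. By Step 5, the two functions $\tau$ agree everywhere. Composing one gauge transformation with the inverse of the other proves (a).

**(c)** A form on $\mathbb Z^2$ is consistent because there are no cubes. By Theorem A, it is gauge equivalent to $L^{\tau_{A_0}}$, where $A_0$ is indexed by $*$ and the indices of directions $1,2$. Extend $A_0$ to a matrix $A$ whose new entries are independent indeterminates. We check that none of the quantities that admissibility requires to be nonzero vanishes identically.

If $m$ has a nonzero coordinate beyond the second, apply (9) with a leading entry involving that coordinate. This entry is an indeterminate. By induction on $|m|_1$, every $\tau_A(m)$ is a nonzero polynomial.

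Let $F$ have directions $i<j$ with $j\ge3$, and let $n$ be its outer vertex. Among the values of $\tau_A$ on the vertices and edges of $F$, the indeterminate $A_{(i,n_i),(j,n_j)}$ occurs only in $\tau_A(n)$. Its coefficient there is $\pm\tau_A(F)\ne0$. Hence $D_F(\tau_A)\not\equiv0$.

Now let $F$ have directions $1,2$, and let $F_0$ be its projection to $\mathbb Z^2$. Set to zero all entries joining an old index to a new one. The new indices in $W(m)$ are the same for all cells $m$ of $F$, and their number is even. On these cells we therefore have $\tau_A(m)=c\,\tau_{A_0}(m_1,m_2)$, where $c\ne0$ is the Pfaffian on those new indices. Thus $D_F(\tau_A)=c^{-1}D_{F_0}(\tau_{A_0})\ne0$.

Generic values of the new entries therefore make $\tau_A$ admissible on $\mathbb Z^N$. Extend the original gauge transformation by $\rho=1$ and $g=0$ off $\mathbb Z^2$. Undoing it on $L^{\tau_A}$ gives the required extension.

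**(b)** First let $X$ be finite, so that only finitely many entries of $A$ matter. Let $U$ and $U'$ be the Zariski open sets of matrices for which $\tau_A$ is admissible on $X\cap\Pi$ and on $X$, respectively. By the proof of (c), $U'$ is nonempty, and so it is dense in $U$.

Let $G$ be the group of gauge transformations on $X\cap\Pi$. By Theorem A, the morphism $(\gamma,A)\mapsto\gamma L^{\tau_A}$ maps $G\times U$ onto the set of all four-point forms on $X\cap\Pi$. The image of $G\times U'$ is therefore dense. It is also constructible, so it contains a nonempty Zariski open set. Every form in this image extends to $X$.

If $X$ is infinite, exhaust it by finite domains. Generic data extend to each of them. By (a), each extension can be changed by a gauge transformation, trivial on $\Pi$, so that it agrees with the preceding one. ∎

**The map on one cube.** Label the vertices $0,i,ij,123$. The three Lagrangians at $0$ determine the entries $s_y=S^{0,y}$ and $S^{i,j}$. Put $R_{ij}=S^{i,j}-s_is_j/s_0$, and suppose that $s_0$ and the $R_{ij}$ are nonzero.

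The matrix $(S^{xy}-s_xs_y/s_0)$ must have rank one. Its $(i,j)$ entry is $R_{ij}$, and its $(i,jk)$ entry is $-s_is_{jk}/s_0$. Hence
$$2S=\frac{\bigl(\sum_ys_yu_y\bigr)^2}{s_0}+\frac1{R_{12}R_{13}R_{23}}\left(c\,u_{123}+\sum_{i=1}^3\Bigl(R_{ij}R_{ik}u_i-\frac{R_{jk}s_is_{jk}}{s_0}u_{jk}\Bigr)\right)^2, \tag{11}$$
where $\{i,j,k\}=\{1,2,3\}$ and $c\ne0$ fixes the scale of $u_{123}$. After the contribution of the three known faces is subtracted, every remaining monomial is supported on a face through $123$. Distributing these monomials among those faces gives the three new Lagrangians.

## 7. Proof of Theorem C

By Lemma 3, the values of a solution at the two ends of an edge can be prescribed arbitrarily. So two generic solutions $(h,p)$ and $(h',p')$ satisfy $h'_x\ne0$ at every vertex and $h_xh'_y\ne h_yh'_x$ on every edge.

On each oriented edge define the linear form
$$\lambda_{xy}(u)=p(x,y)u_x-p(y,x)u_y,$$
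and define $\lambda'$ from $p'$ in the same way. Let $B_F$ be the symmetric bilinear form with matrix $(L_F^{xy})$. Equation (4) says that
$$B_F(h,\cdot)=(d\lambda)_F,\qquad B_F(h',\cdot)=(d\lambda')_F.$$
Since $B_F$ is symmetric, the scalar 1-form $\eta=\lambda(h')-\lambda'(h)$ is closed. A domain is star-shaped, so $\eta_{xy}=\omega_y-\omega_x$ for some function $\omega$. Add $\omega_x/h'_x$ to all $p(x,\cdot)$. This preserves (4) and makes $\eta=0$.

On an edge $xy$, the restrictions of $h$ and $h'$ form a basis of $\mathbb C^2$. Define a bilinear form $b_{xy}$ by
$$b_{xy}(h,\cdot)=\lambda_{xy},\qquad b_{xy}(h',\cdot)=\lambda'_{xy}.$$
It is symmetric because $\eta=0$. Put $g_{xy}(u)=\frac12b_{xy}(u,u)$. Then both $h$ and $h'$ lie in the kernel of $(L-dg)_F$ for every square $F$. These quadratic forms in four variables have rank at most two, so they split into linear factors over $\mathbb C$. ∎

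The factorization thus comes from a pair of pluriharmonic functions annihilated by all the Lagrangians. For the class classified in [1], the pair is $1$ and $(-1)^{n_1+\dots+n_N}$.

## 8. Proof of Theorem D

Write $\tau=\tau_A$. Regard $\bullet$ as the index $(N+1,\frac12)$, and put
$$\varphi(m)=\tau_{A'}(m+\tfrac12\mathbf e_{N+1}),\qquad f=\varphi/\tau$$
on the vertices, edges and squares of $\mathbb Z^N$. The function $u$ in the theorem is the restriction of $\varphi$ to vertices.

Let $x$ be a vertex of a square $F$ with directions $i<j$. Equation (1) in directions $i,j,N+1$ gives the discrete Moutard equation
$$\mu_x\bigl(\tau(F)u_x-\tau(x)\varphi(F)\bigr)=\varepsilon_x\bigl(f(x^i)-f(x^j)\bigr). \tag{12}$$
The right-hand sides sum to zero over $x\in F$. Hence $\varphi(F)=\hat u(F)$.

The orientation of $F$ that leaves $x$ along $x^i$ is $\varepsilon_x$ times the default orientation. So (6) and (12) show that (4) holds with
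$$p(x,y)=f(xy)/\tau(x). \tag{13}$$
Thus $u$ is pluriharmonic.

Conversely, let $u$ be pluriharmonic. For fixed $x$, the left side of (4) is a 1-cochain on the link of $x$, which is a triangulated sphere $S^{N-1}$. The corner equations say that this cochain is closed. Since $N\ge3$, it is exact, so $u$ admits momenta $p$.

By adding constants to the momenta successively along the half-axes, arrange that $\tau(x)p(x,y)=\tau(y)p(y,x)$ on every axis edge. By (9), the new entries of $A'$ can be chosen to give $\varphi$ arbitrary values on the fine axes, since the coefficients of those entries are nonzero values of $\tau$. Choose them so that $\varphi=u$ at the axis vertices and (13) holds on the axis edges.

The solution defined by $\varphi$ then agrees with $(u,p)$ on the axes. By Lemma 2, $\varphi=u$ at every vertex. ∎
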